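\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ug}[1]{\boldsymbol{u}(#1)}
\newcommand{\precR}{\prec_{R}}
\newcommand{\precL}{\prec_{L}}

\title{The Exact Universal Guard Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of a planar point set $S$ is a \emph{universal guard set} if it guards every simple polygon with vertex set $S$. Fekete, Li, Mitchell, and Scheffer showed that the worst-case number $\ug{n}$ of universal guards for $n$ points lies between $n-O(\sqrt n)$ and $n-\Omega(1)$. We determine this number for every $n\ge4$: it is $n-3$ if $n$ is even or $n\le 9$, and $n-4$ otherwise. The lower bounds come from explicit point sets. The upper bound for odd $n$ comes from a parity obstruction in point sets that need $n-3$ guards.
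\end{abstract}

\section{Introduction}

The art gallery theorem of Chv\'atal~\cite{chvatal}, with its short proof by Fisk~\cite{fisk}, gives an exact answer to a worst-case covering question: a simple $n$-gon can be guarded from $\lfloor n/3\rfloor$ of its vertices, and no smaller number works in general. Many variants of this theorem are collected by O'Rourke~\cite{orourke}. In most of them, the walls of the gallery are known when the guards are placed.

Suppose instead that only the set $S$ of vertices is known. The guards must be chosen from $S$, and they must see the whole polygon, no matter how the points are later joined. This is the \emph{Universal Guard Problem} of Fekete, Li, Mitchell, and Scheffer~\cite{flms}, who trace it to a question posed at the Goodman--Pollack Fest in 2014. Its central quantity is the largest number $\ug n$ of guards that a set of $n$ points can require. In this paper we find an exact formula for $\ug n$.

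\subsection*{Related Work}

Fekete et al.~\cite{flms} proved $\ug n\ge n-10\sqrt n$, using points on many concentric circles. Their general upper bound saves a constant number of points, and they save a power of $n$ when the number of convex layers is fixed. We are not aware of a later improvement of either bound on $\ug n$. In particular, it was open whether $n-\ug n$ is bounded. For the variant in which guards are forbidden on the convex hull, they give sets that need all $n-3$ interior points. As they point out, about $n/2$ guards suffice for those sets once the restriction is dropped. We use their notion of a \emph{chamber}, a path of three edges that hides part of a polygon from all but three vertices.

Our main point set is not new. It is the \emph{exploding double chain}, which was used for drawing planar graphs by L\"offler and T\'oth~\cite{lt} and by Felsner, Schrezenmaier, Schr\"oder, and Steiner~\cite{fsss}. Its order type and its relation to two-page book embeddings are described in~\cite{fsss}; Lemmas~\ref{lem:orient} and~\ref{lem:cross} derive these properties in the form that we need. Its use for guarding appears to be new.

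\subsection*{Our Results}

\begin{theorem}\label{thm:main}
For every $n\ge 4$,
\[
\ug n=\begin{cases}
n-3 & \text{if $n$ is even or $n\in\{5,7,9\}$,}\\
n-4 & \text{if $n$ is odd and $n\ge 11$.}
\end{cases}
\]
The values are the same whether or not collinear points are allowed.
\end{theorem}

Section~\ref{sec:prelim} fixes notation and collects three tools. The lower bounds are proved in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}.

\section{Preliminaries}\label{sec:prelim}

Let $S$ be a set of $n\ge4$ points in the plane, and let $\mathcal P(S)$ be the set of simple polygons with vertex set $S$. Polygons are closed regions, and $x$ \emph{sees} $y$ in $P$ if the segment $xy$ lies in $P$. A set $G\subseteq S$ is a \emph{universal guard set} if, for every $P\in\mathcal P(S)$, every point of $P$ sees a point of $G$. We write $\ug S$ for the minimum size of such a set, and $\ug n=\max_{|S|=n}\ug S$. A triangle with corners in $S$ is \emph{empty} if it contains no other point of $S$.

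\begin{definition}
A set $U\subseteq S$ is \emph{dark} if there are $P\in\mathcal P(S)$ and $x\in P$ such that $x$ sees no point of $S\setminus U$. The set $S$ is \emph{extremal} if all its $4$-element subsets are dark.
\end{definition}

Thus $G$ is a universal guard set if and only if $S\setminus G$ is not dark. Supersets of dark sets are dark, so $S$ is extremal if and only if $\ug S\ge n-3$. Visibility regions are closed. Hence the witness $x$ can always be chosen \emph{generic}, that is, in the interior of $P$ and on no line through two points of $S$.

\begin{lemma}\label{lem:perturb}
The maximum $\ug n$ is attained by a set in general position, and $\ug{n+1}\ge\ug n$.
\end{lemma}
\begin{proof}
For each dark set $U\subseteq S$, fix a polygon $P$ and a generic witness $x$. Every segment from $x$ to a point of $S\setminus U$ properly crosses an edge of $P$. These crossings, the simplicity of $P$, and the fact that $x\in P$ survive a small perturbation of $S$. This proves the first claim.

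Now let $S$ be in general position, and add a point $p'$ very close to some $p\in S$, keeping general position. In each of the fixed polygons, replace the path $q,p,r$ by $q,p,p',r$ or by $q,p',p,r$. The only crossing that can arise is between $qp$ and $p'r$ in the first case, and between $qp'$ and $pr$ in the second. Four points determine at most one crossing, so one of the two polygons is simple. In it, $x$ still sees no point of $S\setminus U$, and it does not see $p'$ if $p\notin U$. Therefore, replacing $p'$ by $p$ turns a universal guard set of $S\cup\{p'\}$ into one of $S$.
\end{proof}

From now on, all point sets are in general position. We recall the structure of a visibility polygon. Let $x$ be a generic point of $P$, and let $v_1,\dots,v_k$ be the vertices that it sees, in angular order. All rays from $x$ strictly between $v_i$ and $v_{i+1}$ first hit the same edge, the \emph{wall} $e(v_i,v_{i+1})$. The wall meets the rays $xv_i$ and $xv_{i+1}$ at or beyond $v_i$ and $v_{i+1}$. The triangle that it cuts off between these rays is a \emph{sector}; it contains no point of $S$ besides $v_i$ and $v_{i+1}$. We say that the wall \emph{passes behind} $v_i$ if it meets the ray $xv_i$ strictly beyond $v_i$.

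\begin{lemma}\label{lem:view}
In this situation the following hold.
\begin{enumerate}
\item[(a)] If $v_i$ is a convex vertex, and in particular if it is a hull vertex of $S$, then the two walls next to $v_i$ are the two edges of $P$ at $v_i$.
\item[(b)] If $k<n$, then some wall passes behind some $v_i$.
\item[(c)] The points $v_1,\dots,v_k$ span at least one empty triangle. If they span only one, then $k=3$ and $x$ lies in that triangle.
\item[(d)] Suppose that $x$ sees exactly $v,p,q$, where $v$ is a hull vertex. If $z\in S$ lies strictly inside the angle $pvq$, then the segment $vz$ crosses $e(p,q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The point $x$ lies inside the angle of $P$ at $v_i$, so rays passing close to $v_i$ on its two sides hit its two edges.

(b) Otherwise the walls form a cycle of $k<n$ edges in $\partial P$.

(c) The polygon $v_1\dots v_k$ is star-shaped around $x$ and is covered by the sectors. Any triangulation of it consists of $k-2\ge1$ empty triangles.

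(d) Let $e(p,q)$ meet the rays $xp$ and $xq$ at $p^*$ and $q^*$. Since $x$ lies in the triangle $vpq$ and $v$ is a hull vertex, the angle $p^*vq^*$ contains the angle $pvq$. So the ray $vz$ meets $pq$ and then $p^*q^*$. Up to that point it stays in the empty triangle $vpq$ and in the sector $xp^*q^*$. Neither contains $z$.
\end{proof}

We produce dark triples in two ways. The second is the chamber of~\cite{flms}.

\begin{lemma}\label{lem:dark}
Let $v$ be a convex vertex of $P\in\mathcal P(S)$. The set $\{p,q,v\}$ is dark in both of the following cases.
\begin{enumerate}
\item[(a)] \emph{Spike:} $p,v,q$ are consecutive on $\partial P$, and no point of $S$ lies strictly inside the angle $pvq$.
\item[(b)] \emph{Chamber $(p,q,v,w)$:} $p,q,v,w$ are consecutive on $\partial P$, in either direction, $p$ lies inside the triangle $qvw$, and the triangles $pqv$ and $pvw$ are empty.
\end{enumerate}
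\end{lemma}
\begin{proof}
In (a), take $x=v$. In (b), let the ray $qp$ meet $vw$ at $p^*$. The triangle $T=qvp^*$ contains no point of $S$ besides $p,q,v$. All of $\partial T$ except $pp^*$ belongs to $\partial P$. An edge meeting the interior of $T$ would thus have to enter and leave $T$ through $pp^*$, which is impossible. Since $v$ is convex, $T\subseteq P$, and the midpoint of $pq$ sees exactly $T$.
\end{proof}

To decide whether a vertex is convex, we use the fact that a counterclockwise traversal of a simple polygon visits the hull vertices in counterclockwise order.

\section{Tight Bounds for Universal Guard Numbers}

\subsection{Lower Bounds for $\ug n$}\label{sec:lower}

We construct extremal sets for all even $n$ and for $n=5,7,9$. The bound for the other values of $n$ then follows from Lemma~\ref{lem:perturb}.

\subsubsection{Lower Bound for Even $n$}

The idea is to use two chains that diverge very quickly. Seen from any point, the lower points of the two chains alternate. Therefore any two points of one chain form a spike or a chamber with any lower point, and the other chain supplies the fourth point of the chamber.

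\medskip\noindent\textbf{The Construction of $S_m$:}
Let $m\ge1$ and $M=2m+2$. The set $S_m$ consists of the $2m+2$ points
\[
c=(0,-1),\qquad d=(0,0),\qquad a_i=(M^i,i),\quad b_i=(-M^i,i)\qquad(1\le i\le m).
\]
We put $b_0=d$, and we call the second coordinate of a point its \emph{height}. Define two linear orders:
\begin{align*}
&c\precR d\precR a_1\precR b_1\precR a_2\precR b_2\precR\dots\precR a_m\precR b_m,\\
&c\precL d\precL b_1\precL a_1\precL b_2\precL a_2\precL\dots\precL b_m\precL a_m.
\end{align*}
Reflection in the vertical axis exchanges $a_i$ with $b_i$, and $\precR$ with $\precL$.

\medskip\noindent\textbf{The Analysis of $S_m$:}
We first determine orientations and crossings. Then we give one family of polygons with spikes and one with chambers.

\begin{lemma}\label{lem:orient}
Let $p,q$ have height at most $k$. If $p\precR q$ and $p,q\ne a_k$, then $(p,q,a_k)$ is oriented clockwise. If $p\precL q$ and $p,q\ne b_k$, then $(p,q,b_k)$ is oriented counterclockwise.
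\end{lemma}
\begin{proof}
By symmetry it suffices to prove the first statement. It is clear if $q=b_k$ or if $p$ and $q$ have equal heights. Otherwise their heights satisfy $i<j<k$ with $j\ge0$, and
\[
\frac{k-i}{k-j}\ge 1+\frac1m>\frac{M+1}{M-1}.
\]
The horizontal distances from $p$ and $q$ to $a_k$ lie between $(M-1)M^{k-1}$ and $(M+1)M^{k-1}$. Hence $pa_k$ is steeper than $qa_k$, as required.
\end{proof}

It follows that $S_m$ is in general position and that its hull is the counterclockwise triangle $ca_mb_m$. Moreover, for $p\precR q\precR a_k$, the points strictly inside the angle $pa_kq$ are exactly those between $p$ and $q$ in $\precR$.

A non-horizontal segment spanned by $S_m$ is \emph{right} if its upper endpoint is some $a_k$, and \emph{left} if its upper endpoint is some $b_k$ with $k\ge1$. Two segments \emph{interleave} in an order if their four endpoints are distinct and alternate in that order.

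\begin{lemma}\label{lem:cross}
If two segments spanned by $S_m$ cross, then one of the following holds.
\begin{enumerate}
\item[(i)] Both are right and they interleave in $\precR$, or both are left and they interleave in $\precL$.
\item[(ii)] For some $i\ge1$, one is left with lower endpoint $a_i$, and the other is right with lower endpoint $b_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry, assume that $a_k$ is a highest one of the four endpoints. Let the segments be $qa_k$ and $pp'$, with $p\precR p'$. The line $qa_k$ separates $p$ from $p'$, so $p\precR q\precR p'$ by Lemma~\ref{lem:orient}. In particular, $qa_k$ is right, $p'$ is higher than $p$, and $p'\ne d$. If $p'=a_j$, we are in case~(i). If $p'=b_j$, then $(p,b_j,a_k)$ is clockwise, so $(p,b_j,q)$ is counterclockwise. Lemma~\ref{lem:orient} gives $q\precL p$. Together with $p\precR q$, this means $p=a_i$ and $q=b_i$ for some $i$.
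\end{proof}

In the next two lemmas an index $t$ is fixed. We write $r^-$ and $r^+$ for the predecessor and the successor of $r$ in $\precR$. By $[p,q]$ we denote the sequence of all points from $p$ to $q$ in the order $\precR$, \emph{with $a_t$ omitted}. An edge joining two neighbors in $\precR$ is called \emph{short}. Short edges are never left, and they interleave with nothing in $\precR$.

\begin{lemma}\label{lem:spike}
If $r^+\precR a_t$, then $\{r,r^+,a_t\}$ is dark.
\end{lemma}
\begin{proof}
Consider the cycle
\[
[c,r],\ a_t,\ [r^+,b_m].
\]
Apart from short edges, it has the right edges $ra_t$ and $r^+a_t$, and the left edges $b_{t-1}b_t$ and $cb_m$. By Lemma~\ref{lem:cross} it is simple. It visits $c,a_m,b_m$ in this order, so it is counterclockwise. Since $(r,a_t,r^+)$ is counterclockwise, $a_t$ is convex. No point lies strictly inside the angle $ra_tr^+$, so we have a spike.
\end{proof}

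\begin{lemma}\label{lem:chamber}
If $1\le s<t$ and $r\precR b_{s-1}$, then $\{r,a_s,a_t\}$ is dark.
\end{lemma}
\begin{proof}
List the points that precede $r$ in $\precR$ as follows:
\[
Q=\begin{cases}
\text{the empty sequence}&\text{if } r=c,\\
[c,r^-]&\text{if } r=d\text{ or }r=a_j,\\
c,\ a_j,\ [d,b_{j-1}]&\text{if } r=b_j\text{ with }j\ge1.
\end{cases}
\]
If $Q$ is nonempty, its last point $z$ is $c$ or some $b_i$ with $i\ge0$. Let $R$ be the sequence $[r^+,b_{s-1}]$ in reverse. The cycle
\[
a_s,\ r,\ a_t,\ [b_s,b_m],\ Q,\ R
\]
visits every point once.

Its left edges are $b_{t-1}b_t$ and $b_{s-1}b_m$ if $r=c$, and $b_{t-1}b_t$, $cb_m$, $zb_{s-1}$ otherwise. No two of them interleave, and none has a lower endpoint $a_i$. The remaining edges are short, or they are among the right edges $ra_t$, $b_sa_t$, $ra_s$, $r^+a_s$ and, in the third case, $ca_j$ and $da_j$. No two of these interleave. By Lemma~\ref{lem:cross} the cycle is simple. It visits $c,a_m,b_m$ in this cyclic order, so it is counterclockwise.

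We claim that $(a_s,r,a_t,b_s)$ is a chamber. By Lemma~\ref{lem:orient}, the triples $(r,a_t,a_s)$, $(a_t,b_s,a_s)$, and $(b_s,r,a_s)$ are counterclockwise. Hence $a_s$ lies inside the counterclockwise triangle $ra_tb_s$, and $a_t$ is convex. The triangle $a_sa_tb_s$ is empty, because $a_s$ and $b_s$ are neighbors in $\precR$. A point $q$ inside the triangle $a_sra_t$ would satisfy $r\precR q\precR a_s$. But then $(r,a_s,q)$ is counterclockwise, whereas $(r,a_s,a_t)$ is clockwise. So this triangle is empty as well.
\end{proof}

\begin{theorem}\label{thm:even}
The set $S_m$ is extremal. Hence $\ug n\ge n-3$ for all even $n\ge4$.
\end{theorem}
\begin{proof}
Let $U\subseteq S_m$ have four points. If $c,d\in U$, then by symmetry we may assume that $U$ contains some $a_t$, and $\{c,d,a_t\}$ is dark by Lemma~\ref{lem:spike}.

Otherwise let $r$ be a lowest point of $U$. The other three points have positive height, so two of them lie on the same side of the vertical axis. By symmetry they are $a_s$ and $a_t$, with $s<t$. If $r\in\{b_{s-1},b_s\}$, then $r$ and $a_s$ are neighbors in $\precR$, and $\{r,a_s,a_t\}$ is dark by Lemma~\ref{lem:spike}. In all other cases $r\precR b_{s-1}$, and Lemma~\ref{lem:chamber} applies.
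\end{proof}

\subsubsection{Lower Bounds for Odd $n$}

Theorem~\ref{thm:even} and Lemma~\ref{lem:perturb} give the following.

\begin{corollary}\label{cor:odd}
$\ug n\ge n-4$ for all odd $n\ge5$.
\end{corollary}

For three small values of $n$, one more guard is needed.

\begin{lemma}\label{lem:57}
There are extremal sets with $5$ and with $7$ points.
\end{lemma}
\begin{proof}
Take $S_m\setminus\{d\}$ for $m\in\{2,3\}$, with the induced orders and with $b_0=c$. The proofs above need the point $d$ only in the third case of the definition of $Q$. That case requires $1\le j\le s-2\le m-3$, so it does not occur.
\end{proof}

\begin{lemma}\label{lem:9}
There is an extremal set with $9$ points.
\end{lemma}
\begin{proof}
Take the points
\[
\begin{array}{lll}
h_0=(12,0),& h_1=(0,12),& h_2=(-12,-12),\\
f_0=(6,0),& f_1=(0,6),& f_2=(-6,-6),\\
g_0=(2,3),& g_1=(-3,-1),& g_2=(1,-2).
\end{array}
\]
The linear map $(x,y)\mapsto(-y,x-y)$ increases every index by one modulo~$3$, and it preserves darkness. The hull is $h_0h_1h_2$, and the angular order around $h_0$ is
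\[
h_2,\ f_2,\ g_2,\ g_1,\ f_0,\ g_0,\ f_1,\ h_1.
\]
Inserting $h_0$ between two neighbors in this list and closing with the edge $h_1h_2$ gives a simple polygon with a spike. Thus a hull vertex forms a dark triple with any two points that are neighbors around it. Table~\ref{tab:nine} gives four more families of dark triples.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|l|l|}
\hline
& dark triples & chamber & polygon (counterclockwise)\\
\hline\hline
$D_1$&$\{h_i,h_{i+1},g_i\}$&$(g_2,h_2,h_0,g_1)$&$g_2,h_2,h_0,g_1,f_0,g_0,f_1,h_1,f_2$\\
$D_2$&$\{h_i,f_i,f_{i+1}\}$&$(f_0,f_1,h_0,g_2)$&$g_2,h_0,f_1,f_0,g_0,g_1,h_1,h_2,f_2$\\
$D_3$&$\{f_i,f_{i+1},g_i\}$&$(g_1,f_2,f_1,g_0)$&$g_0,f_1,f_2,g_1,g_2,h_2,h_0,f_0,h_1$\\
$D_4$&$\{f_{i+2},g_i,g_{i+1}\}$&$(g_1,f_2,g_0,f_1)$&$g_1,f_2,g_0,f_1,f_0,g_2,h_0,h_1,h_2$\\
\hline
\end{tabular}
\caption{Dark triples of the nine-point set. Each row gives a chamber and a simple polygon for one value of $i$; the other values follow by symmetry.}
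\label{tab:nine}
\end{table}

Let $U$ have four points. We distinguish three cases.
\begin{itemize}
\item $U$ contains at least two hull vertices, say $h_0$ and $h_1$. If it contains $f_0$, $f_1$, or $g_0$, we have a spike or $D_1$. By symmetry, this also settles the case $h_2\in U$. Otherwise $U$ contains two of $f_2,g_1,g_2$, and any two of these are neighbors around $h_0$ or $h_1$.
\item $U$ contains exactly one hull vertex, say $h_0$. If no two of the other points are neighbors around $h_0$, they form one of the triples $\{f_2,g_1,g_0\}$, $\{f_2,g_1,f_1\}$, $\{f_2,f_0,f_1\}$, $\{g_2,f_0,f_1\}$. Then $U$ contains a triple from $D_4$, $D_3$, $D_2$, $D_2$, respectively.
\item $U$ contains no hull vertex. If it contains all of $f_0,f_1,f_2$, we have $D_3$. Otherwise it contains some pair $g_i,g_{i+1}$. If it contains all of $g_0,g_1,g_2$, or if it contains $f_{i+2}$, we have $D_4$. In the remaining case it contains $f_i$ and $f_{i+1}$, and we have $D_3$.\qedhere
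\end{itemize}
\end{proof}

\subsection{Upper Bounds for $\ug n$}\label{sec:upper}

The first bound is the familiar fact, also used in~\cite{flms}, that the reflex vertices guard a nonconvex polygon.

\begin{lemma}\label{lem:hull}
$\ug n\le n-3$ for $n\ge4$. The hull of an extremal set with $n\ge5$ points is a triangle.
\end{lemma}
\begin{proof}
For a set in convex position, one guard suffices. For any other set, the set of hull vertices is not dark, by Lemma~\ref{lem:view}(a) and~(b).
\end{proof}

It remains to save one more guard for odd $n\ge11$.

\begin{theorem}\label{thm:parity}
An extremal set with at least $11$ points has an even number of points. Hence $\ug n\le n-4$ for all odd $n\ge11$.
\end{theorem}

The proof has three steps. First, we show that the interior points of an extremal set form three chains, one for each hull edge, and that the points of a long chain alternate with those of another chain. Next, we exclude two configurations in which the edges needed to hide a point cannot be completed to a polygon. Finally, we show that a large extremal set consists of the hull and two chains of equal length with one common point.

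\subsubsection{The Structure of Extremal Sets}

Let $S$ be extremal with $n\ge 11$. Let $a,b,c$ be its hull vertices, and let $I=S\setminus\{a,b,c\}$. The \emph{chains} $A$, $B$, and $C$ consist of the points of $I$ that form an empty triangle with $ca$, $cb$, and $ab$, respectively. All definitions and statements below also apply after any permutation of $a,b,c$.

\medskip\noindent\textbf{Coordinates:}
For a point with barycentric coordinates $(\lambda_a,\lambda_b,\lambda_c)$, put
\[
X=\lambda_a/\lambda_c,\qquad Y=\lambda_b/\lambda_c,\qquad \sigma=\lambda_b/\lambda_a=Y/X.
\]
These functions describe the angular orders around $b$, $a$, and $c$, so each is injective on $I$. The projective map $(X,Y)$ takes the interior of the hull to the positive quadrant and preserves segments. It takes $c$ to the origin, a segment $pa$ to the horizontal ray to the right of $p$, and a segment $pb$ to the vertical ray above $p$. We call $\sigma$ the \emph{slope}. We write $p<q$ if $X(p)<X(q)$ and $Y(p)<Y(q)$; this says that $q$ lies inside the triangle $abp$. For $p\in I$ we have:
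\begin{itemize}
\item $p\in A$ if and only if no point of $I$ has both smaller $Y$ and smaller slope;
\item $p\in B$ if and only if no point of $I$ has both smaller $X$ and larger slope;
\item $p\in C$ if and only if $p$ is maximal in $(I,<)$.
\end{itemize}
Along $A$, the slope thus decreases as $Y$ increases, and along $B$ it increases with $X$. Hence we can write $A=\{p_1<\dots<p_\alpha\}$ and $B=\{q_1<\dots<q_\beta\}$. On $I$, the point $p_1$ minimizes $Y$, the point $q_1$ minimizes $X$, and $p_\alpha$ minimizes $\sigma$.

If $p\in A$ and $q\in B$ had $\sigma(q)<\sigma(p)$, then $Y(q)>Y(p)$ and $X(q)<X(p)$, which gives the opposite inequality of slopes. Therefore
\begin{equation}\label{eq:slopes}
\sigma(p_\alpha)<\dots<\sigma(p_1)\le\sigma(q_1)<\dots<\sigma(q_\beta).
\end{equation}
Consequently, for $p\in A$ and $q\in B$, we have $q<p$ if and only if $Y(q)<Y(p)$, and $p<q$ if and only if $X(p)<X(q)$. We use these equivalences without further mention. The analogue of~\eqref{eq:slopes} around $a$ gives
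\begin{equation}\label{eq:AC}
Y(p_\alpha)\le Y(r)\qquad\text{for all } r\in C.
\end{equation}
The only point of $A$ that can lie in $B$ is $p_1$, and the only one that can lie in $C$ is $p_\alpha$. We call the corner $c$ \emph{shared} if $p_1=q_1$. Likewise, $a$ is shared if $p_\alpha\in C$.

\begin{lemma}\label{lem:gap}
We have $I=A\cup B\cup C$. For each $i$ with $1<i<\alpha$, there is a point $q\in B$ with $Y(p_i)<Y(q)<Y(p_{i+1})$, or a point $r\in C$ with $\sigma(p_i)<\sigma(r)<\sigma(p_{i-1})$.
\end{lemma}
\begin{proof}
For $p\in I$, take a generic witness $x$ for the dark set $\{a,b,c,p\}$. By Lemma~\ref{lem:view}(c), this set spans an empty triangle, so $p$ lies in a chain.

Now let $p=p_i$ with $1<i<\alpha$. Then $cap$ is the only such triangle, so $x$ lies in it and sees exactly $c,a,p$. By Lemma~\ref{lem:view}(a) and~(b), a wall passes behind $p$. Exchanging $a$ and $c$ exchanges the two conclusions of the lemma, so we may assume that this wall is $e(a,p)$. It is an edge $aw$, and it meets the ray $xp$ at a point $p^*$ beyond $p$.

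Let $z$ be the successor of $p$ in the $Y$-order on $I$; note that $Y(z)\le Y(p_{i+1})$. The ray $az$ lies between the rays $ap$ and $aw$, or it equals the latter. So it meets the segment $pp^*$. The triangle $app^*$ is part of a sector, so $z$ lies beyond $pp^*$, that is, to its left. Since $\sigma(x)<\sigma(p)$, all points of $pp^*$ have slope at least $\sigma(p)$. Hence $\sigma(z)>\sigma(p)$ and $z\notin A$. It follows that $Y(z)<Y(p_{i+1})$, and $z\notin C$ by~\eqref{eq:AC}. Thus $z\in B$.
\end{proof}

\begin{lemma}\label{lem:pattern}
Let $\xi$ be $X$ or $\sigma$. There are no $s,s',t,t'\in I$ with
\[
Y(s)<Y(s')<Y(t)<Y(t')\quad\text{and}\quad \xi(t)<\xi(t')<\xi(s)<\xi(s').
\]
\end{lemma}
\begin{proof}
For $\xi=X$, the triangles $abs$ and $ast$ contain $s'$, and the triangles $abt$ and $bst$ contain $t'$. So $\{a,b,s,t\}$ spans no empty triangle, contrary to Lemma~\ref{lem:view}(c). Exchanging $b$ and $c$ replaces $(X,Y)$ by $(1/\sigma,1/Y)$. The pattern is preserved when both orders are reversed, which gives the case $\xi=\sigma$.
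\end{proof}

We say that $A$ \emph{screens} $B$ if $q<p_\alpha$ for some $q\in B\setminus A$. Permuting $a,b,c$ defines this relation for all ordered pairs of chains. Explicitly, $A$ screens $C$ if some $r\in C\setminus A$ has $\sigma(r)<\sigma(p_1)$, and $B$ screens $C$ if some $r\in C\setminus B$ has $\sigma(r)>\sigma(q_1)$.

\begin{lemma}\label{lem:screen}
The following hold.
\begin{enumerate}
\item[(a)] No chain screens both other chains.
\item[(b)] If $j\ge2$ and $q_j<p_\alpha$, then $\sigma(r)>\sigma(q_{j-1})$ for all $r\in C\setminus A$.
\item[(c)] If $q_2<p_\alpha$ and $B$ screens $A$, then $I=A\cup B$.
\item[(d)] Every chain with at least three points screens another chain. If $A$ screens $B$, then for each $i$ with $1<i<\alpha$ there is $q\in B\setminus A$ with $Y(p_i)<Y(q)<Y(p_{i+1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q\in B\setminus A$ with $q<p_\alpha$, and let $r\in C\setminus A$. Suppose that $z\in I$ has smaller $Y$ and smaller slope than $q$. Then $Y(z)<Y(q)<Y(p_\alpha)<Y(r)$ and $\sigma(p_\alpha)<\sigma(r)$. Lemma~\ref{lem:pattern} forces $\sigma(r)>\sigma(z)$. The choice $z=p_1$ gives~(a), and the choice $q=q_j$, $z=q_{j-1}$ gives~(b).

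In (c), a point of $C\setminus(A\cup B)$ would have slope greater than $\sigma(q_1)$ by~(b). Then $B$ would screen $C$ as well as $A$, contrary to~(a). Part~(d) follows from Lemma~\ref{lem:gap} and~(a).
\end{proof}

\subsubsection{Two Forbidden Configurations}

The next two lemmas use that the boundary of a polygon is a single cycle through all points of $S$.

\begin{lemma}\label{lem:bottom}
Suppose that $c$ is not shared, $q_1<p_{i-1}$, and $q_2<p_i$. Then $p_i\in C$. In particular, $i=\alpha$ and $a$ is shared.
\end{lemma}
\begin{proof}
Write $q=q_1$ and $p=p_i$, and suppose that $p\notin C$. Consider the dark set $\{a,b,q,p\}$. The triangles $abp$ and $abq$ are not empty. The triangle $bqp$ contains $q_2$, because $X(q)<X(q_2)<X(p)$ and $q_2$ has larger slope than both $q$ and $p$. By Lemma~\ref{lem:view}(c), there are a polygon $P$ and a generic point $x$ in the triangle $aqp$ that sees exactly $a,q,p$. We have $q<x$ and $Y(x)<Y(p)$. This has two consequences.
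\begin{enumerate}
\item[(i)] A wall that passes behind $q$ has the endpoint $c$. Indeed, it contains a point with $X<X(q)$, and $c$ is the only point of $S$ strictly on that side of the line $bq$.
\item[(ii)] Both walls next to $p$ contain a point with $Y\ge Y(p)>Y(q)$.
\end{enumerate}

The wall $e(a,q)$ has the endpoint $a$. If it passed behind $q$, it would be $ac$ by~(i). Its sector would then contain all points with $X>X(q)$ and $0<Y<Y(q)$, among them $p_1$. So $aq$ is an edge of $P$.

Let $L=\{z\in I: Y(z)<Y(q)\}$, which contains $p_1$. Since $q$ minimizes $X$, every segment from $L$ to $b$, or to a point of $I$ with $Y>Y(q)$, crosses the edge $aq$. The second edge at $a$ is $e(a,p)$, which does not end in $L$ by~(ii). So the only vertices outside $L$ that can be adjacent to $L$ are $c$ and $q$. A maximal run of vertices of $L$ along $\partial P$ has two distinct neighbors. Hence $q$ is adjacent to a point of $L$.

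Both edges at $q$ thus lie in the region $Y\le Y(q)$. By~(ii), the wall $e(q,p)$ is neither of them, so it passes behind $q$. By~(i) and~(ii), it starts at $c$ and rises above $Y(q)$. It cannot cross the edge $aq$, so it passes to the left of $q$, and its slope is larger than $\sigma(q)$. On the other hand, $p_{i-1}$ lies strictly inside the angle $qap$, and all points of the segment $ap_{i-1}$ have slope at most $\sigma(p_{i-1})<\sigma(q)$. So this segment does not cross $e(q,p)$, contrary to Lemma~\ref{lem:view}(d).
\end{proof}

Suppose that $c$ is not shared and $\alpha,\beta\ge2$. We say that $A$ \emph{leads at $c$} if $q_1<p_2$, and that $B$ leads at $c$ if $p_1<q_2$. A leading chain screens the other chain at that corner.

\begin{corollary}\label{cor:lead}
Suppose that $c$ is not shared and $\alpha,\beta\ge2$. Then $A$ or $B$ leads at $c$. If $A$ leads at $c$ and $\alpha\ge3$, then $\alpha=3$, the corner $a$ is shared, and $q_2<p_3$.
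\end{corollary}
\begin{proof}
If neither chain leads, then $p_1,p_2,q_1,q_2$ form the pattern of Lemma~\ref{lem:pattern} with $\xi=X$. If $q_1<p_2$ and $\alpha\ge3$, then Lemma~\ref{lem:screen}(d) with $i=2$ gives $q_2<p_3$. Now apply Lemma~\ref{lem:bottom} with $i=3$.
\end{proof}

\begin{lemma}\label{lem:top}
If $I=A\cup B$ and $\alpha\ge4$, then $p_2<q_\beta<p_\alpha$ is impossible.
\end{lemma}
\begin{proof}
Write $p=p_2$ and $z=p_\alpha$, and suppose that $p<q_\beta<z$. Then every other point $w\in I$ satisfies $w<z$ and $\sigma(w)>\sigma(z)$, and so does $p$. Consider the dark set $\{b,c,p,z\}$. The triangles $bcp$ and $bcz$ contain $p_1$, and $bpz$ contains $q_\beta$. So there are a polygon $P$ and a generic point $x$ in the triangle $cpz$ that sees exactly $c,p,z$. We have $x<z$ and $\sigma(x)<\sigma(p)$. Again this has two consequences.
\begin{enumerate}
\item[(i)] The only wall that can pass behind $z$ is $ab$. Indeed, beyond $z$ the ray $xz$ has $X>X(z)$ and $Y>Y(z)$, and no other segment spanned by $S$ reaches that region.
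\item[(ii)] Both walls next to $p$ contain a point of slope at least $\sigma(p)>\sigma(z)$.
\end{enumerate}

The wall $e(c,z)$ has the endpoint $c$, so by~(i) it is the edge $cz$. The second edge at $c$ is $e(c,p)$, which is not $ca$ by~(ii). Every segment from $a$ to $I\setminus\{z\}$ crosses $cz$. Hence the neighbors of $a$ are $b$ and $z$.

The edges at $z$ are therefore $zc$ and $za$. By~(ii), the wall $e(p,z)$ is neither of them. So it passes behind $z$, and it is $ab$ by~(i). Since $\alpha\ge4$, the point $p_3$ lies strictly inside the angle $pcz$. By Lemma~\ref{lem:view}(d), the segment $cp_3$ crosses the hull edge $ab$, which is absurd.
\end{proof}

\subsubsection{Upper Bound for Odd $n\ge 11$}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
We have $|I|\ge8$, so a longest chain has at least three points. By Lemma~\ref{lem:screen}(d), we can name the hull vertices so that $A$ is a longest chain and $A$ screens $B$. We distinguish three cases.

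\smallskip\noindent\emph{Case 1: $\alpha\ge4$ and $c$ is shared.}
By Lemma~\ref{lem:screen}(d), two points of $B\setminus\{q_1\}$ have smaller $Y$ than $p_4$. So $\beta\ge3$ and $q_3<p_4$. By Lemma~\ref{lem:screen}(b) and~\eqref{eq:slopes}, no point of $C$ has slope strictly between $\sigma(q_1)$ and $\sigma(q_2)$. Lemma~\ref{lem:gap}, applied to $q_2$, therefore yields $p\in A$ with $X(q_2)<X(p)<X(q_3)$. As $p\ne p_1$, it follows that $p_2<q_\beta$ and that $B$ screens $A$. By Lemma~\ref{lem:screen}(c), $I=A\cup B$, and so
\[
n=\alpha+\beta+2.
\]
Lemma~\ref{lem:screen}(d) provides $\alpha-2$ distinct points among $q_2,\dots,q_\beta$ that have smaller $Y$ than $p_\alpha$. If $\beta\le\alpha-1$, then $q_\beta$ is one of them, contrary to Lemma~\ref{lem:top}. Hence $\beta=\alpha$, and $n$ is even.

\smallskip\noindent\emph{Case 2: $\alpha\ge4$ and $c$ is not shared.}
Lemma~\ref{lem:screen}(d) gives $\beta\ge2$, $q_1<p_3$, and $q_2<p_4$. So $\alpha=4$ by Lemma~\ref{lem:bottom}. By Corollary~\ref{cor:lead}, $A$ does not lead at $c$. Hence $B$ does, so $B$ screens $A$ and $\beta\le3$. Lemma~\ref{lem:screen}(c) now gives $|I|=\alpha+\beta\le7$, a contradiction.

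\smallskip\noindent\emph{Case 3: every chain has at most three points.}
Here we drop the initial naming of the hull vertices. Since $|I|\ge8$, every chain has at least two points, and at most one corner is shared.

Suppose that no corner is shared. Each corner has a leading chain, and by Lemma~\ref{lem:screen}(a) no chain leads at two corners. So every chain leads at some corner. By Corollary~\ref{cor:lead} every chain has two points, and $|I|=6$, a contradiction.

Suppose that exactly one corner is shared, say $a$. Then every chain has three points. Neither $b$ nor $c$ is shared, so by Corollary~\ref{cor:lead} the chain $B$ leads at neither of them. Thus $A$ leads at $c$, and $C$ leads at $b$. The first fact gives $Y(q_2)<Y(p_3)$. Exchanging $b$ and $c$ exchanges $A$ and $C$ and reverses the $Y$-order, while $q_2$ remains the middle point of $B$ and $p_3$ remains the common point of $A$ and $C$. So the second fact gives $Y(q_2)>Y(p_3)$, a contradiction.

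\smallskip
Hence only Case~1 occurs, and $n$ is even. The bound on $\ug n$ follows from Lemma~\ref{lem:perturb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For even $n$ and for $n\in\{5,7,9\}$, combine Lemma~\ref{lem:hull} with Theorem~\ref{thm:even} and Lemmas~\ref{lem:57} and~\ref{lem:9}. For odd $n\ge11$, combine Corollary~\ref{cor:odd} with Theorem~\ref{thm:parity}. The statement on collinear points follows from Lemma~\ref{lem:perturb}.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} settles the worst case of the Universal Guard Problem, but the refined guard numbers of~\cite{flms} remain open. Our large extremal sets have a linear number of convex layers. How few layers suffice to force $n-O(1)$ guards? Our lower bound uses $\Theta(n^3)$ polygons. How many guards are needed for only $k$ polygons on a common vertex set, as a function of $n$ and $k$? Finally, what is the complexity of computing $\ug S$ for a given point set $S$?

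\begin{thebibliography}{9}

\bibitem{chvatal}
V.~Chv\'atal.
\newblock A combinatorial theorem in plane geometry.
\newblock \emph{J. Combin. Theory Ser. B}, 18:39--41, 1975.

\bibitem{flms}
S.~P. Fekete, Q.~Li, J.~S.~B. Mitchell, and C.~Scheffer.
\newblock Universal guard problems.
\newblock \emph{Internat. J. Comput. Geom. Appl.}, 28(2):129--160, 2018.
\newblock Preliminary version in ISAAC 2016; arXiv:1611.08315.

\bibitem{fsss}
S.~Felsner, H.~Schrezenmaier, F.~Schr\"oder, and R.~Steiner.
\newblock Linear size universal point sets for classes of planar graphs.
\newblock In \emph{Proc. 39th International Symposium on Computational Geometry (SoCG)}, LIPIcs 258, 2023.
\newblock arXiv:2303.00109.

\bibitem{fisk}
S.~Fisk.
\newblock A short proof of Chv\'atal's watchman theorem.
\newblock \emph{J. Combin. Theory Ser. B}, 24:374, 1978.

\bibitem{lt}
M.~L\"offler and C.~D. T\'oth.
\newblock Linear-size universal point sets for one-bend drawings.
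\newblock In \emph{Proc. 23rd International Symposium on Graph Drawing and Network Visualization (GD)}, LNCS 9411, 2015.

\bibitem{orourke}
J.~O'Rourke.
\newblock \emph{Art Gallery Theorems and Algorithms}.
\newblock Oxford University Press, 1987.

\end{thebibliography}

\end{document}
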